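\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,thm-restate,geometry,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\bk}{\mathrm{bk}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\title{Stochastic Load Balancing with Reservations on Related Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study load balancing with independent random job sizes, where each job reserves at most $k$ machines in advance. Once the sizes are revealed, every job runs on one of its reserved machines, and the objective is the expected makespan. On $m$ related machines the best known approximation ratio was $O(\log m/\log\log m)$. For $k\ge2$, a constant was known only for algorithms that may reserve $2k$ machines per job.

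We give a constant-factor approximation for every $k$ that reserves at most $k$ machines per job. It has two parts. (i) A linear program measures each job by an effective size whose parameter depends on the capacity of the machines that back the job up. (ii) A randomized form of list scheduling balances all these effective sizes at once and keeps enough randomness for a two-choices argument.

We also show that the best $k$-reservation is within a factor $O(m^{1/(2k)})$ of the optimum that sees all sizes in advance. This is tight for every fixed $k$.
\end{abstract}

\section{Introduction}

A set of jobs has to be divided among machines of different speeds so that the last machine finishes as early as possible. With known job sizes, this problem of \emph{makespan minimization on related machines} has a PTAS~\cite{HS88}. With random sizes, the answer depends on how much must be decided before the sizes are seen. At one extreme, each job is committed to a machine in advance. At the other, all sizes are observed first. This paper concerns the range in between: \emph{how should we choose a short list of machines for each job?}

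The model is due to Alem\'an Espinosa, Garg, Ibrahimpur, Olver and Swamy~\cite{AGIOS26}. There are $m$ machines with speeds $v_1,\dots,v_m$, and $n$ jobs with independent non-negative random sizes $X_1,\dots,X_n$ of known distributions. A \emph{$k$-reservation} $\sigma$ gives each job $j$ a non-empty set $\sigma(j)$ of at most $k$ machines. The sizes are then revealed, and each job is assigned to a machine in its set. The cost of $\sigma$ is
\begin{equation}\label{eq:obj}
\cost(\sigma)=\E\Bigg[\ \min_{\pi\,:\,\pi(j)\in\sigma(j)\ \forall j}\ \ \max_{i}\ \sum_{j:\pi(j)=i}\frac{X_j}{v_i}\Bigg].
\end{equation}
Let $\OPT_k$ be the least cost of a $k$-reservation. Thus $\OPT_1$ is the cost of the best fixed assignment, and $\OPT_m$ is the \emph{omniscient} optimum.

For $k=1$, constant-factor approximations were given by Kleinberg, Rabani and Tardos~\cite{KRT00} on identical machines, and by Gupta, Kumar, Nagarajan and Shen~\cite{GKNS21} on unrelated machines. For $k\ge2$ on identical machines, reserving two random machines per job already costs only $O(\OPT_m)$~\cite{AGIOS26}.

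Related machines behave differently: the ratio $\OPT_k/\OPT_m$ can be polynomial in $m$ for every fixed $k$. For this case \cite{AGIOS26} gave an $O(\log m/\log\log m)$-approximation. They also gave a bicriteria algorithm, which has cost $O(\OPT_k)$ but reserves $2k$ machines per job. Their work leaves open whether a constant factor is possible with $k$ machines per job, even for $k=2$.

\subsection{Results and Techniques}

We answer this question for all $k$.

\begin{restatable}{theorem}{MainThm}\label{thm:main}
There is a randomized algorithm, running in expected polynomial time, that given $k\ge1$ and an instance on related machines returns a $k$-reservation $\sigma$ with $\E[\cost(\sigma)]=O(\OPT_k)$.
\end{restatable}

The constant is absolute, and we have not tried to make it small. The proof also allows each job to have its own limit $k_j$.

We start from the main idea of~\cite{GKNS21}. Instead of replacing a random size by one number, they keep its \emph{effective sizes} for all values of a parameter. They write valid inequalities for every value, and let the solution determine which value matters on each machine. In their setting the parameter reflects how many machines enter a union bound. In ours it reflects how much spare capacity stands behind a job.

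Group the machines into speed classes, where slower classes have more total speed. Once its size is known, a job tries the slowest of its reserved machines that is fast enough. Its next faster reserved machine serves as a \emph{backup}. If the backup class has only a $1/r$ fraction of the total speed of the slow class, then only about a $1/r$ fraction of the work can overflow. The right deterministic size is therefore the effective size with a parameter polynomial in $r$. The case $r=1$ is the two-choices setting, where expectations suffice. Having no backup is the fixed-assignment setting. We prove a valid inequality for every pair of classes, which covers these two cases and all those in between.

Rounding the resulting LP raises two difficulties. First, jobs with different parameters share a machine, so each machine must satisfy many constraints. These constraints are nested, and list scheduling in order of decreasing parameter satisfies them all. Second, each reserved machine has two roles. It is the first choice for one range of sizes, which calls for a balanced assignment. It is also the backup for the next range, which calls for a random one. We get both properties by choosing uniformly among the lightly loaded machines. In the analysis, each set of backup machines is then treated with its own effective-size parameter.

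\medskip\textbf{The Price of Reservation.}
The \emph{price of $k$-reservation} is the worst-case ratio $\OPT_k/\OPT_m$. On related machines, \cite{AGIOS26} proved that it is $\Omega(m^{1/(2k)}/k)$ when $m=\exp(\Omega(k\log k))$, and that it is $O(1)$ when $k=\Omega(\log m)$. Our rounding algorithm gives an upper bound for all $k$.

\begin{restatable}{theorem}{PriceThm}\label{thm:price}
For every $k\ge1$, every instance on $m$ related machines satisfies $\OPT_k=O(m^{1/(2k)})\cdot\OPT_m$.
\end{restatable}

Hence the price is $\Theta(m^{1/(2k)})$ for every fixed $k$. When $k$ grows with $m$, a factor of $O(k)$ remains between the two bounds.

\subsection{Other Related Work}

Our proof uses several elements of~\cite{AGIOS26}. These are the smoothing of machine speeds (which goes back to Im, Kell, Panigrahi and Shadloo~\cite{IKPS18}), an LP whose variables choose speed classes for each job, and the analysis of random reservations by a union bound over sets of machines. Their LP controls the expected load of each class. We add the effective-size constraints, along with a rounding and an analysis that exploit them.

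Effective sizes were introduced by Hui~\cite{Hui88} and brought to load balancing in~\cite{KRT00}. Ibrahimpur and Swamy~\cite{IS20} used them to bound the expected load above a threshold, in order to minimize the sum of the few largest loads. Our lower bound uses them in a similar way. Molinaro~\cite{Mol19} treated $\ell_p$ norms. All of this work concerns fixed assignments.

Eberle, Gupta, Megow, Moseley and Zhou~\cite{EGMMZ25} studied adaptive policies, which assign jobs one at a time and see each size after its assignment. They gave an $O(1)$-approximation on related machines. The benefit of a second choice for unit jobs is classical~\cite{ABKU99}.

Theorem~\ref{thm:main} cannot extend to unrelated machines with arbitrary random size vectors and arbitrary $k$. Take a single job whose size is $0$ on a random member of a given family of machine sets, and $1$ elsewhere. Then $\OPT_k=0$ exactly when the family has a hitting set of size $k$, which is NP-hard to decide.

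\section{Preliminaries}

Each $X_j$ has finite support and its distribution is listed in the input. The inner minimization in~\eqref{eq:obj} is a deterministic problem with a $2$-approximation~\cite{LST90}, so our task is only to choose $\sigma$. We use the following rounding result.

\begin{theorem}[\cite{LST90,ST93}]\label{thm:lst}
Suppose deterministic jobs are assigned fractionally to unrelated machines, every machine has load at most $T$, and every job-machine pair in the support has processing time at most $p$. Then there is an integral assignment within the support whose makespan is at most $T+p$.
\end{theorem}

\subsection{Speed Classes}

A set of machines is \emph{smooth} if it is partitioned into classes $C_1,\dots,C_L$ as follows. Class $C_\ell$ has $m_\ell$ machines of speed $s_\ell$, and its \emph{power} is $P_\ell=m_\ell s_\ell$. For $\ell<L$, the ratio $s_\ell/s_{\ell+1}$ is a power of two that is at least $2$, and $P_{\ell+1}\ge2P_\ell$. It follows that
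\begin{equation}\label{eq:smooth}
m_\ell\ge4^{\ell-1}\qquad\text{and}\qquad P_1+\dots+P_{\ell-1}\le P_\ell .
\end{equation}
We set $s_{L+1}=0$. The next lemma is a version of the smoothing in~\cite{IKPS18,AGIOS26}.

\begin{lemma}[Smoothing]\label{lem:smooth}
In polynomial time one can construct a smooth set of at most $2m$ machines such that, for every $k$:
\begin{itemize}
\item[(a)] any $k$-reservation on the new machines can be efficiently converted into one on the original machines of no larger cost;
\item[(b)] any $k$-reservation on the original machines yields one on the new machines of at most $20$ times the cost.
\end{itemize}
\end{lemma}
\begin{proof}
Round all speeds down to powers of two. Let $F$ be the total rounded speed, and let $F(s)$ be the total over machines of rounded speed at least $s$. Call a machine \emph{usable} if its rounded speed is at least $F/(2m)$. Usable machines have total rounded speed at least $F/2$.

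Let $s_1$ be the largest rounded speed. Given $s_\ell$, let $s_{\ell+1}$ be the largest rounded speed of a usable machine with $F(s_{\ell+1})\ge3F(s_\ell)$, and stop if there is none. With $s_0=\infty$, form $C_\ell$ by splitting every machine of rounded speed in $[s_\ell,s_{\ell-1})$ into pieces of speed $s_\ell$. Then $P_\ell=F(s_\ell)-F(s_{\ell-1})\ge\frac23F(s_\ell)$ and $P_{\ell+1}\ge2F(s_\ell)\ge2P_\ell$. Every piece has speed at least $F/(2m)$, so there are at most $2m$ pieces.

For (a), replace each piece by the machine it came from. A machine can do the work of all its pieces in the time taken by the busiest one.

For (b), consider the original machines with rounded speed in $(s_{\ell+1},s_\ell]$. Their total rounded speed is at most $3F(s_\ell)$ if $\ell<L$, and at most $F\le6F(s_L)$ if $\ell=L$. In both cases it is at most $9P_\ell$. Map them one at a time to the machine of $C_\ell$ that has received the least rounded speed so far. Each machine of $C_\ell$ receives rounded speed at most $10s_\ell$, and hence true speed at most $20s_\ell$. Applying this map to any assignment multiplies its makespan by at most $20$.
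\end{proof}

From now on the machines are smooth, and there are at most $2m$ of them.

\medskip\textbf{Scaling.}
We will write an LP that is feasible whenever $\OPT_k\le1/2$, and round any feasible solution to a reservation of expected cost $O(1)$. This suffices for Theorem~\ref{thm:main}. Indeed, $\tau_0=\max_j\E[X_j]/s_1$ satisfies $\tau_0\le\OPT_k\le n\tau_0$, and we may assume $\tau_0>0$. Divide all sizes by $\tau=\tau_0,2\tau_0,4\tau_0,\dots$ in turn, and stop at the first $\tau$ for which the LP is feasible. This takes $O(\log n)$ trials and gives $\tau\le4\,\OPT_k$.

\subsection{Patterns, Parts and Backups}

A \emph{pattern} is a non-zero vector $c\in\{0,1,2\}^L$, which says how many machines a job reserves in each class. Let $|c|=\sum_\ell c_\ell$. We say that $c$ \emph{uses} class $\ell$ if $c_\ell\ge1$. By~\eqref{eq:smooth} there are at most $3^L\le6m$ patterns.

Suppose $c$ uses $\ell$. Let $\ell^+$ be the next slower class that $c$ uses, or $L+1$ if there is none. Let $f$ be the fastest class that $c$ uses. Define
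\[
X_{jc\ell}=\frac{X_j}{s_\ell}\cdot\I[\,s_{\ell^+}<X_j\le s_\ell\,]
\qquad\text{and}\qquad
X''_{jc}=\frac{X_j}{s_f}\cdot\I[\,X_j>s_f\,].
\]
We call $X_{jc\ell}\in[0,1]$ the \emph{class-$\ell$ part} of job $j$, and $X''_{jc}$ its \emph{exceptional part}. When $X_j>0$, exactly one part of job $j$ is non-zero.

The \emph{backup class} $\bk(c,\ell)$ is $\ell$ itself if $c_\ell=2$. Otherwise it is the largest $h<\ell$ that $c$ uses, or $0$ if there is no such class.

\subsection{Effective Sizes}

\begin{definition}[Effective Size]
For a random variable $X$ and a real $\lambda>1$, let $\beta_\lambda(X)=\log_\lambda\E[\lambda^X]$.
\end{definition}

By Jensen's inequality, $\beta_\lambda(X)$ is non-decreasing in $\lambda$. For $X\in[0,1]$ we have
\begin{equation}\label{eq:beta}
\E[X]\le\beta_\lambda(X)\le1\qquad\text{and}\qquad\beta_\lambda(X)\le\E[X\lambda^X].
\end{equation}
The last bound follows from $\ln y\le y-1$ and $e^y-1\le ye^y$.

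A large total effective size forces a heavy tail. Results of this kind appear in~\cite{KRT00}, and the form we need has a short proof.

\begin{lemma}[Tail Lower Bound]\label{lem:tail}
Let $Z_1,\dots,Z_r$ be independent $[0,1]$-valued random variables and let $\lambda\ge2$. If $\sum_j\beta_\lambda(Z_j)\ge3$, then $\Pr[\sum_jZ_j>2]\ge\lambda^{-3}/2$.
\end{lemma}
\begin{proof}
The products $M_t=\prod_{j\le t}\lambda^{Z_j-\beta_\lambda(Z_j)}$ form a martingale with mean one. Stop it at the first $t$ with $\sum_{j\le t}Z_j>2$, or at $r$ if there is no such $t$. In the first case the partial sum is at most $3$, so the stopped value is at most $\lambda^3$. In the second case the stopped value is at most $\lambda^{2-3}\le1/2$. Hence $1\le\lambda^3\Pr[\sum_jZ_j>2]+1/2$.
\end{proof}

\section{Makespan Minimization with Reservations}

This section proves our main result.

\MainThm*

We derive the LP in \S\ref{sec:lb}, round it in \S\ref{sec:round}, and bound the expected makespan in \S\ref{sec:analysis}.

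\subsection{A Lower Bound from Backup Capacities}\label{sec:lb}

For each class $\ell$ and each $0\le h\le\ell$, define
\[
q_{\ell h}=\begin{cases}P_h/s_\ell&\text{if }h\ge1,\\ 1&\text{if }h=0,\end{cases}
\qquad\qquad
\lambda_{\ell h}=2\left(\frac{m_\ell}{q_{\ell h}}\right)^{1/3}.
\]
For $h\ge1$, the number $q_{\ell h}$ is the power of class $h$ measured in machines of class $\ell$. We have $1=q_{\ell0}\le q_{\ell1}\le\dots\le q_{\ell\ell}=m_\ell$, and so $\lambda_{\ell0}\ge\lambda_{\ell1}\ge\dots\ge\lambda_{\ell\ell}=2$. Let
\[
z_{jc}(\ell,h)=\begin{cases}\beta_{\lambda_{\ell h}}(X_{jc\ell})&\text{if $c$ uses $\ell$ and }\bk(c,\ell)\le h,\\ 0&\text{otherwise.}\end{cases}
\]

\begin{lemma}[Valid Inequalities]\label{lem:valid}
Let $\sigma$ be any reservation with $\cost(\sigma)\le1/2$. Let $c_j$ be the pattern whose $\ell$-th entry is $\min\{2,|\sigma(j)\cap C_\ell|\}$. Then, with $b=515$,
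\begin{gather}
\sum_j\E[X''_{jc_j}]\le1,\label{eq:valid1}\\
\sum_jz_{jc_j}(\ell,h)\le b\,m_\ell\qquad\text{for all $\ell$ and all }0\le h\le\ell.\label{eq:valid2}
\end{gather}
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the event that some assignment within $\sigma$ has makespan at most $1$. Markov's inequality gives $\Pr[\mathcal E]\ge1/2$.

The makespan is at least $\max_jX''_{jc_j}$, and all exceptional parts vanish on $\mathcal E$. By independence,
\[
\frac12\ \ge\ \E\big[\max_jX''_{jc_j}\big]\ \ge\ \sum_j\E[X''_{jc_j}]\cdot\Pr\big[X''_{j'c_{j'}}=0\ \ \forall j'\ne j\big]\ \ge\ \frac12\sum_j\E[X''_{jc_j}].
\]
This proves~\eqref{eq:valid1}.

For~\eqref{eq:valid2}, fix $\ell$ and $h$, and write $q=q_{\ell h}$ and $\lambda=\lambda_{\ell h}$. Let $J$ be the set of jobs $j$ such that $c_j$ uses $\ell$ and $\bk(c_j,\ell)\le h$. Attach each $j\in J$ to one machine of $\sigma(j)\cap C_\ell$. Let $Y_i$ be the sum of the class-$\ell$ parts of the jobs attached to machine $i$. We claim that on $\mathcal E$,
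\begin{equation}\label{eq:overflow}
\sum_{i\in C_\ell}(Y_i-1)^+\le2q .
\end{equation}
Take an assignment of makespan at most $1$, and measure work in units of $s_\ell$. A job with a non-zero class-$\ell$ part is too large for its reserved machines in slower classes.
\begin{itemize}
\item If $h<\ell$, such a job of $J$ runs either on its attached machine or in one of the classes $1,\dots,h$. Each machine of $C_\ell$ does at most one unit of work. By~\eqref{eq:smooth}, the classes $1,\dots,h$ together do at most $2q$ units. This gives~\eqref{eq:overflow}.
\item If $h=\ell$, all such jobs run in the classes $1,\dots,\ell$, so even $\sum_iY_i$ is at most $2q$.
\end{itemize}

Now suppose that~\eqref{eq:valid2} fails. On each machine, group the attached jobs greedily into disjoint bundles whose class-$\ell$ parts have total $\beta_\lambda$-size in $[3,4)$. Less than $3$ is left over on each machine, so there are at least $(b-3)m_\ell/4=128\,m_\ell$ bundles.

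Let $N$ be the number of bundles whose parts sum to more than $2$. By Lemma~\ref{lem:tail}, each bundle does so with probability at least $\lambda^{-3}/2=q/(16m_\ell)$, and these events are independent. Thus $\mu:=\E[N]\ge8q\ge8$ and $\mathrm{Var}(N)\le\mu$. Chebyshev's inequality gives
\[
\Pr[N\le2q]\ \le\ \frac{\mu}{(3\mu/4)^2}\ \le\ \frac29 .
\]
A machine with $t\ge1$ such bundles has $Y_i-1>2t-1\ge t$. So $N$ is at most the left side of~\eqref{eq:overflow}, and $N\le2q$ on $\mathcal E$. This contradicts $\Pr[\mathcal E]\ge1/2$.
\end{proof}

Our LP has a variable $y_{jc}$ for each job $j$ and each pattern $c$ with $|c|\le k$.
\begin{alignat}{2}
\sum_cy_{jc}&=1&\qquad&\forall j,\label{lp:assign}\\
\sum_{j,c}\E[X''_{jc}]\cdot y_{jc}&\le1,\label{lp:exc}\\
\sum_{j,c}z_{jc}(\ell,h)\cdot y_{jc}&\le b\,m_\ell&&\forall\ell,\ \forall\,0\le h\le\ell,\label{lp:eff}\\
y_{jc}&\ge0&&\forall j,c.\label{lp:nonneg}
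\end{alignat}
Lemma~\ref{lem:valid} immediately gives the following.

\begin{proposition}[LP Lower Bound]\label{prop:lp}
The LP~\eqref{lp:assign}--\eqref{lp:nonneg} has polynomial size. With $b=515$, it is feasible whenever $\OPT_k\le1/2$.
\end{proposition}

Effective sizes may be irrational, but it is enough to compute each of them to within an additive $1/n$. Every sum that the algorithm evaluates then changes by at most $1$, which affects only the constants. We ignore this error below.

\subsection{The Rounding}\label{sec:round}

\paragraph{Intuition.}
Choosing patterns is easy. The capacities in~\eqref{lp:eff} grow geometrically with $\ell$, so independent rounding roughly preserves all the constraints together.

It remains to choose machines within each class, so that every machine satisfies its share of all $\ell+1$ constraints. Consider the constraints in the order $h=0,1,\dots,\ell$. A job first appears when $h$ reaches its backup class, and from then on its effective size can only decrease. So it is enough to place each job on a machine that is light at the moment the job appears, as in list scheduling~\cite{Gra66}. At least half of the machines will be light, which leaves room for a random choice.

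\paragraph{The Rounding Procedure.}
Let $y$ be a feasible solution to the LP for some $b\ge24$.
\begin{enumerate}
\item Independently for each job $j$, draw a pattern $c_j$ from the distribution $(y_{jc})_c$. Repeat this step until
\begin{equation}\label{eq:accept}
\sum_j\E[X''_{jc_j}]\le2\qquad\text{and}\qquad\sum_jz_{jc_j}(\ell,h)\le2b\,m_\ell\quad\forall\ell,h .
\end{equation}
From now on write $X_{j\ell}=X_{jc_j\ell}$ and $X''_j=X''_{jc_j}$.

\item Independently for each class $\ell$, start with $J_i=\emptyset$ for all $i\in C_\ell$. Go through the jobs whose pattern uses $\ell$, in non-decreasing order of $\bk(c_j,\ell)$. For the current job $j$, with $h=\bk(c_j,\ell)$:
\begin{enumerate}
\item Call $i\in C_\ell$ \emph{light} if $\sum_{j'\in J_i}\beta_{\lambda_{\ell h}}(X_{j'\ell})\le4b$.
\item Choose a light machine $i$ uniformly at random and add $j$ to $J_i$. This is the \emph{primary machine} of $j$ in class $\ell$.
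\item If $h=\ell$, also choose a \emph{second machine} for $j$ uniformly from $C_\ell$, independently of everything else.
\end{enumerate}

\item Let $\sigma(j)$ consist of all the machines chosen for $j$.
\end{enumerate}
Since $|\sigma(j)|\le|c_j|\le k$, the output is a $k$-reservation.

Suppose $c_j$ uses $\ell$, and let $h=\bk(c_j,\ell)$. The \emph{backup machine} of $j$ for class $\ell$ is its second machine in $C_\ell$ if $h=\ell$, and its primary machine in class $h$ if $1\le h<\ell$. If $h=0$, it has no backup machine for class $\ell$.

\subsection{The Analysis}\label{sec:analysis}

We prove the following statement, which is used again in Section~\ref{sec:price}.

\begin{proposition}[Rounding]\label{prop:round}
Given a feasible solution to~\eqref{lp:assign}--\eqref{lp:nonneg} with $b\ge24$, the procedure runs in expected polynomial time and returns a $k$-reservation with $\E[\cost(\sigma)]\le192b+99$.
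\end{proposition}

\begin{observation}\label{obs:accept}
Each trial in Step 1 succeeds with probability at least $1/3$.
\end{observation}
\begin{proof}
By Markov's inequality, the first condition in~\eqref{eq:accept} fails with probability at most $1/2$. Each of the other sums has independent terms in $[0,1]$ and mean at most $b\,m_\ell$. By Chebyshev's inequality it exceeds $2b\,m_\ell$ with probability at most $1/(b\,m_\ell)$. By~\eqref{eq:smooth}, these probabilities add up to at most $\sum_\ell(\ell+1)4^{1-\ell}/b<4/b\le1/6$.
\end{proof}

Fix the patterns for the rest of this section, and let $A=4b+1$.

\begin{observation}\label{obs:balance}
Whenever Step 2(b) is executed in class $\ell$, at least $m_\ell/2$ machines are light. At the end, for every $i\in C_\ell$ and $0\le h\le\ell$,
\begin{equation}\label{eq:balance}
\sum_{j\in J_i\,:\,\bk(c_j,\ell)\le h}\beta_{\lambda_{\ell h}}(X_{j\ell})\le A .
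\end{equation}
\end{observation}
\begin{proof}
When a job with backup class $h$ is considered, all earlier jobs have backup class at most $h$. By~\eqref{eq:accept}, their total $\beta_{\lambda_{\ell h}}$-size is at most $2b\,m_\ell$. So at most half of the machines have more than $4b$.

For~\eqref{eq:balance}, take the last job of the sum to be added to $J_i$, and let $h'\le h$ be its backup class. Machine $i$ was light at that moment, so the sum is at most $4b+1$ with parameter $\lambda_{\ell h'}$. Since $\lambda_{\ell h}\le\lambda_{\ell h'}$, the same bound holds with parameter $\lambda_{\ell h}$.
\end{proof}

A fast machine is a backup for many slower classes, so we divide its capacity among them. For $h\le\ell$ and $i\in C_h$, define the weight
\[
w_\ell(i)=2^{h-\ell}\cdot s_h/s_\ell ,
\]
and let $w_\ell(K)=\sum_{i\in K}w_\ell(i)$. By smoothness, $w_\ell(i)$ is a positive integer. We have $w_\ell(C_h)=2^{h-\ell}q_{\ell h}$ and $q_{\ell h}/m_\ell=P_h/P_\ell\le2^{h-\ell}$. Therefore
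\begin{equation}\label{eq:weights}
q_{\ell h}^2/m_\ell\ \le\ w_\ell(C_h)\ \le\ 4^{h-\ell}m_\ell .
\end{equation}
In particular, the set $M_\ell=C_1\cup\dots\cup C_\ell$ satisfies $|M_\ell|\le w_\ell(M_\ell)\le\frac43m_\ell$.

For $K\subseteq M_\ell$, let $u(K)=\max\{1,w_\ell(K)\}$. For $i\in C_\ell$, let $Y_i(K)$ be the sum of $X_{j\ell}$ over those $j\in J_i$ whose backup machine for class $\ell$ lies in $K$ or does not exist. We say that class $\ell$ is \emph{$T$-balanced} if
\begin{equation}\label{eq:hall}
\sum_{i\in C_\ell}\big(Y_i(K)-T\big)^+\le T\cdot u(K)\qquad\text{for all }K\subseteq M_\ell .
\end{equation}
This event depends on the choices in Step 2 and on the job sizes. If it holds for $T$, then it holds for all larger values.

\begin{lemma}[Second-Stage Assignment]\label{lem:second}
If every class is $T$-balanced, then some assignment within $\sigma$ has makespan at most $6T+1+\sum_jX''_j$.
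\end{lemma}
\begin{proof}
Fix a class $\ell$ and measure work in units of $s_\ell$. Give each $i\in C_\ell$ a primary capacity of $2T$. Separately, give each $i\in M_\ell$ a backup capacity of $2T\,w_\ell(i)$. We want to split each part $X_{j\ell}$ between its primary machine and its backup machine within these capacities. By the max-flow min-cut theorem, this is possible if
\[
\sum_{i\in I}Y_i(K)\le2T|I|+2T\,w_\ell(K)\qquad\text{for all }I\subseteq C_\ell\text{ and }K\subseteq M_\ell .
\]
For $K\ne\emptyset$ this follows from~\eqref{eq:hall}, because $u(K)=w_\ell(K)$. For $K=\emptyset$, condition~\eqref{eq:hall} gives $Y_i(\emptyset)\le2T$ for each $i$, which again suffices.

Combine these splittings over all classes. A machine of class $h$ spends time at most $2T$ as a primary machine. As a backup for class $\ell\ge h$, it spends time at most $2T\cdot2^{h-\ell}$. Its fractional load is therefore at most $6T$. Each job in the support of this assignment takes time at most $1$ on its primary and backup machines. Theorem~\ref{thm:lst} gives an integral assignment of these jobs with makespan at most $6T+1$.

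The remaining jobs either have size zero or have a non-zero exceptional part. Put each of them on its fastest reserved machine. This adds at most $\sum_jX''_j$ to any load.
\end{proof}

The next lemma is the main step. It bounds the probability that one set $K$ violates~\eqref{eq:hall}, using a parameter chosen for that set. Jobs with weak backups are handled by their effective sizes. Jobs with strong backups are unlikely to have their backup machine in $K$, so their expectations suffice.

\begin{lemma}[Overflow into One Set]\label{lem:oneset}
Fix $\ell$ and $K\subseteq M_\ell$. Let $u=u(K)$ and $\lambda=2(m_\ell/u)^{1/7}$. For every $T\ge8A+7$,
\[
\Pr\Big[\sum_{i\in C_\ell}(Y_i(K)-T)^+>Tu\Big]\le\lambda^{-(T-1)u}.
\]
\end{lemma}
\begin{proof}
Since $1\le u\le\frac43m_\ell$, we have $\lambda^7=128\,m_\ell/u\ge96>e^4$ and $\lambda\le\lambda_{\ell0}$. Let $h^*$ be the largest index with $\lambda_{\ell h^*}\ge\lambda$. Call a job whose pattern uses $\ell$ \emph{weak} if $\bk(c_j,\ell)\le h^*$, and \emph{strong} otherwise. Every strong job has a backup machine.

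Condition on the sets $J_i$ for $i\in C_\ell$. This does not affect the choices in other classes, the second machines, or the job sizes. Reveal the choices in the other classes in the order in which they are made, and then reveal the second machines in class $\ell$.

Consider the moment when the backup machine of a strong job is revealed, and let $h>h^*$ be its class. By Observation~\ref{obs:balance}, this machine is uniform over at least $m_h/2$ machines of $C_h$. By~\eqref{eq:weights} and $\lambda_{\ell h}<\lambda$, the conditional probability that it lies in $K$ is at most
\[
\frac{2|K\cap C_h|}{m_h}=\frac{2w_\ell(K\cap C_h)}{w_\ell(C_h)}
\le2\cdot\frac{u}{m_\ell}\Big(\frac{m_\ell}{q_{\ell h}}\Big)^2
=2\Big(\frac2\lambda\Big)^7\Big(\frac{\lambda_{\ell h}}2\Big)^6\le\frac4\lambda .
\]
This bound holds whatever was revealed earlier. So we can couple the choices with independent Bernoulli variables $\xi_j$ of mean $\varphi=\min\{1,4/\lambda\}$, one for each strong job, such that $\xi_j=1$ whenever the backup machine of $j$ lies in $K$. These variables are independent of the job sizes. Set $\xi_j=1$ for weak jobs. Then
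\[
Y_i(K)\le\widehat Y_i:=\sum_{j\in J_i}\xi_jX_{j\ell}.
\]
The sets $J_i$ with $i\in C_\ell$ are disjoint, so the variables $\widehat Y_i$ are independent.

We now bound $\E[\lambda^{\widehat Y_i}]$, which is a product over the jobs of $J_i$. By~\eqref{eq:balance} with $h=h^*$ and the monotonicity of effective sizes, the weak jobs contribute a factor of at most $\lambda^A$. For a strong job, the inequality $\lambda^x\le1+(\lambda-1)x$ on $[0,1]$ gives
\[
\E[\lambda^{\xi_jX_{j\ell}}]\le1+\varphi(\lambda-1)\E[X_{j\ell}]\le e^{4\E[X_{j\ell}]}.
\]
By~\eqref{eq:beta} and~\eqref{eq:balance} with $h=\ell$, we have $\sum_{j\in J_i}\E[X_{j\ell}]\le A$. So the strong jobs contribute at most $e^{4A}\le\lambda^{7A}$. Hence $\E[\lambda^{\widehat Y_i}]\le\lambda^{8A}$, and
\[
\E\big[\lambda^{(\widehat Y_i-T)^+}\big]\le1+\lambda^{8A-T}\le1+\lambda^{-7}.
\]
Multiplying over the machines of $C_\ell$,
\[
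\E\big[\lambda^{\sum_i(\widehat Y_i-T)^+}\big]\le\exp(m_\ell\lambda^{-7})=e^{u/128}\le\lambda^u .
\]
The lemma follows from Markov's inequality.
\end{proof}

\begin{lemma}[All Sets]\label{lem:allsets}
For $T\ge8A+7$, class $\ell$ fails to be $T$-balanced with probability at most $2^{9-T}/m_\ell$.
\end{lemma}
\begin{proof}
The value $u(K)$ is an integer between $1$ and $N:=\frac43m_\ell$. Fix such a value $u$, and let $\lambda=(128\,m_\ell/u)^{1/7}$ as in Lemma~\ref{lem:oneset}. A set with $u(K)=u$ has at most $u$ elements, and $|M_\ell|\le N$. So there are at most $(eN/u)^u\le\lambda^{7u}$ such sets. By Lemma~\ref{lem:oneset}, the probability that one of them violates~\eqref{eq:hall} is at most $\lambda^{-(T-8)u}$.

The function $u\mapsto(128\,m_\ell/u)^u$ is increasing on $[1,N]$, so $\lambda^u\ge2m_\ell^{1/7}$. Summing over the at most $2m_\ell$ values of $u$, the failure probability is at most
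\[
2m_\ell\cdot\big(2m_\ell^{1/7}\big)^{-(T-8)}\le2^{9-T}/m_\ell ,
\]
where we used $T\ge22$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
The running time follows from Observation~\ref{obs:accept}. Let $T_0=8A+7$, and let $T^*$ be the least $T\ge T_0$ for which all classes are $T$-balanced. By~\eqref{eq:smooth}, $\sum_\ell1/m_\ell\le4/3$. So Lemma~\ref{lem:allsets} gives $\Pr[T^*>T]\le2^{10-T}$ for all $T\ge T_0$, and hence $\E[T^*]\le T_0+1$. By Lemma~\ref{lem:second} and~\eqref{eq:accept},
\[
\E[\cost(\sigma)]\le6(T_0+1)+1+2=192b+99 .\qedhere
\]
\end{proof}

Theorem~\ref{thm:main} now follows from Lemma~\ref{lem:smooth}, the scaling step, and Propositions~\ref{prop:lp} and~\ref{prop:round}.

\section{The Price of Reservation}\label{sec:price}

We now compare $k$-reservations with the omniscient optimum.

\PriceThm*

We construct one pattern that, when used by every job, satisfies the LP after the sizes are scaled down by $\Delta=(3m)^{1/(2k)}$. Proposition~\ref{prop:round} then supplies the reservation.

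\subsection{Bounds from the Omniscient Optimum}

By Lemma~\ref{lem:smooth} it suffices to consider a smooth instance with at most $2m$ machines. Scale the sizes so that reserving all machines for every job costs exactly $1/2$. This reservation uses every class. Apply Lemma~\ref{lem:valid} to it with $h=\ell$, and use~\eqref{eq:beta}. With $b=515$ we get
\begin{equation}\label{eq:bands}
\sum_j\E\big[X_j\,\I[X_j>s_1]\big]\le s_1,\qquad
\sum_j\E\big[X_j\,\I[s_{g+1}<X_j\le s_g]\big]\le bP_g\quad\forall g .
\end{equation}

\subsection{Choosing the Pattern}

Let $g_1=1$. For $t=1,2,\dots$, do the following.
\begin{enumerate}
\item Let $\ell_t$ be the slowest class with $\Delta s_{\ell_t}\ge s_{g_t}$. Note that $\ell_t\ge g_t$.
\item Let $g_{t+1}$ be the fastest class with $P_{g_{t+1}}>\Delta P_{\ell_t}$. Note that $g_{t+1}>\ell_t$. If there is no such class, set $g_{t+1}=L+1$ and stop.
\end{enumerate}
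Let $\ell_1<\dots<\ell_p$ be the classes obtained. Put $r_1=m_{\ell_1}$, and $r_t=P_{\ell_t}/P_{\ell_{t-1}}$ for $t\ge2$. The pattern $c$ uses exactly these classes, with $c_{\ell_t}=2$ if $r_t\ge\Delta^3$ and $c_{\ell_t}=1$ otherwise. In other words, we pay for a second machine only where the backup would otherwise be very weak. In both cases,
\begin{equation}\label{eq:smallpar}
\lambda_{\ell_th}\le2\Delta\qquad\text{for all }\bk(c,\ell_t)\le h\le\ell_t .
\end{equation}

\begin{claim}\label{cl:count}
The pattern satisfies $|c|\le k$.
\end{claim}
\begin{proof}
For $t<p$, the choice of $\ell_t$ and the fact that $g_{t+1}>\ell_t$ give $s_{g_{t+1}}<s_{g_t}/\Delta$. Hence $s_{\ell_p}\le s_{g_p}\le s_1\Delta^{-(p-1)}$.

For $t\ge2$ we have $P_{\ell_t}\ge P_{g_t}>\Delta P_{\ell_{t-1}}$. Together with the rule for second machines, this gives $r_t\ge\Delta^{2c_{\ell_t}-1}$.

Finally, $P_{\ell_1}\ge s_1\Delta^{2c_{\ell_1}-2}$. This is clear if $c_{\ell_1}=1$. Otherwise it follows from $m_{\ell_1}\ge\Delta^3$ and $s_{\ell_1}\ge s_1/\Delta$.

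Multiplying these bounds gives $m_{\ell_p}=P_{\ell_p}/s_{\ell_p}\ge\Delta^{2|c|-2}$. Since $m_{\ell_p}\le2m<\Delta^{2k}$, we conclude that $|c|-1<k$.
\end{proof}

\begin{claim}\label{cl:feasible}
For the instance with sizes $X_j/\Delta$, setting $y_{jc}=1$ for all $j$ satisfies~\eqref{lp:assign}--\eqref{lp:nonneg} with $10b$ in place of $b$.
\end{claim}
\begin{proof}
Since $\Delta s_{\ell_1}\ge s_1$, constraint~\eqref{lp:exc} follows from the first bound in~\eqref{eq:bands}.

The left side of~\eqref{lp:eff} is zero unless $\ell=\ell_t$ for some $t$ and $h\ge\bk(c,\ell)$. In that case let $Z_j$ be the class-$\ell$ part of $X_j/\Delta$. By~\eqref{eq:beta} and~\eqref{eq:smallpar}, it suffices to bound $\sum_j\E[Z_j(2\Delta)^{Z_j}]$.

If $Z_j>0$, then $Z_j=X_j/(\Delta s_\ell)\le1$ and $X_j>s_{g_{t+1}}$. The latter holds because $\Delta s_{\ell_{t+1}}\ge s_{g_{t+1}}$ when $t<p$, and $s_{L+1}=0$ when $t=p$. We split the outcomes into two ranges.
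\begin{itemize}
\item Suppose $X_j>s_\ell$. By~\eqref{eq:bands} and~\eqref{eq:smooth}, these outcomes have total expected size at most $s_1+bP_\ell\le2bP_\ell$. Since $(2\Delta)^{Z_j}\le2\Delta$, they contribute at most $2\Delta\cdot2bP_\ell/(\Delta s_\ell)=4b\,m_\ell$.
\item Suppose $s_{g_{t+1}}<X_j\le s_\ell$. These outcomes have total expected size at most $b\sum_{g<g_{t+1}}P_g\le2b\Delta P_\ell$, by the choice of $g_{t+1}$. Here $(2\Delta)^{Z_j}\le(2\Delta)^{1/\Delta}\le3$, so they contribute at most $6b\,m_\ell$.
\end{itemize}
The total is at most $10b\,m_\ell$.
\end{proof}

By Claims~\ref{cl:count} and~\ref{cl:feasible} and Proposition~\ref{prop:round}, the instance with sizes $X_j/\Delta$ has a $k$-reservation of cost $O(1)$. With sizes $X_j$, the same reservation costs $O(\Delta)=O(m^{1/(2k)})$, while the omniscient optimum is $1/2$. This proves Theorem~\ref{thm:price}.

\end{document}
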